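\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\gv}{\mathfrak{v}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\ric}{\mathbf{ric}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\stat}[1]{\par\medskip\noindent{\em #1.\/}}
\newcommand{\done}{\par\medskip}

\begin{document}

\title{VACUUM SPACE-TIMES IN THE GROUPOID \\ APPROACH TO QUANTUM GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the groupoid scheme of Heller and Sasin the quantum sector has
``cosmological constants'' of its own, so that over Minkowski
space-time the generalized Einstein equation holds for only a part of
the derivations. We show that this defect can be removed. For a large
class of finite, compact and noncompact structure groups, every vacuum
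space-time, with any cosmological constant including zero, lifts to a
solution on the whole module of derivations. General relativity and the
Heisenberg equation are then recovered from one and the same solution.
The main step is a geometric theorem: every sufficiently high power of a
semisimple Lie group carries a left-invariant Ricci flat
pseudo-Riemannian metric. Explicit examples are computed on
SU(2)$^{72}$ and on SU(2)$\times$SL(2,$\RR$).
\end{abstract}
\newpage

\section{Introduction}
Theories which place gravity and internal degrees of freedom in a single
geometry meet a difficulty familiar from Kaluza--Klein models.
Non-abelian internal directions tend to have nonzero Ricci curvature,
and Einstein's equation demands the same Ricci curvature of space-time.
The best tested solutions of general relativity, those of Minkowski,
Schwarzschild and Kerr, are therefore the hardest ones to accommodate.

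The difficulty reappears in noncommutative geometry. Heller and Sasin
\cite{HS} (see also \cite{HSL}) replace space-time $M$ by a groupoid
built from $M$ and a group $\Gamma$. They develop geometry on a module
$V$ of derivations of its algebra, which has a horizontal (space-time)
part and a vertical (quantum) part. Their Einstein equation reads
$\mathbf{G}(v)=0$, where $\mathbf{G}=\mathbf{R}+2\Lambda\mathbf{I}$ and
$\mathbf{R}$ is the Ricci operator. Only derivations
$v\in\ker\mathbf{G}$ may drive the quantum dynamics. The main result of
\cite{HS} is that the scheme has general relativity and quantum
mechanics as limiting cases. Each limit, however, is reached by giving
something up: the first by projecting the vertical geometry away, the
second by dropping the condition $v\in\ker\mathbf{G}$. In the example
computed there, with $\Gamma$ the dihedral group $D_4$, Minkowski
space-time requires $\Lambda=0$, while the vertical Ricci operator does
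not vanish. No value of $\Lambda$ serves all of $V$, and the vertical
eigenvalues are interpreted as predicted cosmological constants.

Later work has not closed this gap. In the finite model \cite{HOPS} the
vertical equation remains an eigenvalue problem, and it is again
decoupled to obtain quantum mechanics. For noncompact semisimple groups
with the Killing metric \cite{HPS}, the Ricci operator has a nonzero
eigenvalue on vertical derivations and the eigenvalue zero on horizontal
ones. Heller, Miller, Pysiak and Sasin \cite{HMPS} do impose the vacuum
equation on all derivations, allowing the vertical metric to vary over
$M$. The vertical geometry then acts on space-time as a source, and they
obtain two particular Friedmann-like solutions for $\Gamma=\ZZ_2$.

In the present paper we keep the product metrics of \cite{HS} and prove
that, for suitable $\Gamma$, {\em every\/} vacuum space-time, with {\em
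any\/} $\Lambda$, lifts to a solution with $\ker\mathbf{G}=V$ (Theorem
2). The suitable groups include all large dihedral groups, the product
of any non-abelian finite group with any sufficiently large finite
abelian group, and all high powers of any semisimple Lie group, compact
or not. The vertical cosmological constants are thus not forced by the
scheme. In fact, they can be prescribed at will (Theorem 3).

The whole difficulty lies in the case $\Lambda=0$, which calls for a
left-invariant Ricci flat metric on a semisimple Lie group. Since the
Ricci tensor is insensitive to rescaling, this problem has one more
equation than it has effective unknowns. It has no solution in definite
signature \cite{AK}. In indefinite signature, Ricci flat metrics are
plentiful on nilpotent groups \cite{Conti}, and Einstein metrics close
to the Killing form of a simple group have been studied in \cite{DG}.
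For compact semisimple groups the evidence has been negative. Boucetta
\cite{Bou} has recently excluded Ricci flat Lorentzian metrics on
SU(2)$\times$SU(2), and conjectures the same for all homogeneous spaces
of such groups. We know of no earlier example on a compact semisimple
group in any signature. We construct one on $K^m$, for every semisimple
$K$ and every $m\geq 30000\dim K$ (Theorem 1). These metrics have many
negative directions, so they do not bear on the Lorentzian conjecture
itself, but they show that it cannot be extended to all signatures.

Some of our ingredients have precedents. The idea of cancelling the
cosmological constant by time-like internal directions is due to
Aref'eva, Volovich and Dragovi\'c \cite{AV,ADV}. Metrics on $K^m$ given
by the Killing form and a single $m\times m$ matrix are those of
Ledger--Obata spaces, whose Einstein equation is known not to depend on
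$K$ \cite{CNN}. Li \cite{Li} and Deng and Li \cite{DL} have used
pairings between different simple ideals to produce Riemannian metrics
of negative Ricci curvature. We assign a separate matrix to each basis
vector of the Lie algebra, and make any two of these matrices overlap
only in a common block diagonal part. This reduces the problem, for all
$K$ at once, to one matrix identity which can be solved exactly.

The paper is arranged as follows. Section 2 fixes the setting. In
section 3 we compute the vertical Ricci tensor, and in section 4 we make
it vanish. The consequences for general relativity and quantum mechanics
are drawn in section 5. Section 6 contains two explicit examples, one of
which concerns the Lorentz group. Section 7 deals with the possible
cosmological constants, and section 8 with what remains open.

\section{Groupoid Algebra and Its Derivations}
Let $\Gamma$ be either a non-abelian finite group or a semisimple Lie
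group. We put $E=M\times\Gamma$ and consider the transformation groupoid
$G=E\times\Gamma$. Labelling an arrow by its two ends identifies $G$
with $M\times\Gamma\times\Gamma$, and the convolution becomes
\[
(a*b)(x,h,h')=\int_\Gamma a(x,h,h'')\,b(x,h'',h')\,dh'',
\]
with the left Haar measure. We write $\calZ=C^\infty(M,\CC)$. Vector
fields on $M$ act on the variable $x$ and form the $\calZ$-module $V_M$
of horizontal derivations. Vertical derivations come from a real
semisimple Lie algebra $\gv$, defined as follows.

{\sl Case 1:} $\Gamma$ is finite, of order $n$. The algebra
$\calA=C^\infty(G,\CC)$ is $\calZ\otimes M_n(\CC)$, with center $\calZ$.
The regular representation embeds the group algebra
$\CC[\Gamma]=\bigoplus_iM_{n_i}(\CC)$ in $M_n(\CC)$, where the $n_i$ are
the degrees of the irreducible representations of $\Gamma$. We put
$\gv=\bigoplus_i\mathrm{su}(n_i)$ and let it act on $\calA$ by
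commutators. The complexification of $\gv$ is
$\mathrm{Der}\,\CC[\Gamma]$, the vertical Lie algebra of \cite{HS}. For
$D_4$ we have $\gv=\mathrm{su}(2)$.

{\sl Case 2:} $\Gamma$ is a Lie group. Then $\calA=C_c^\infty(G,\CC)$,
and $\calZ$ acts on it by multiplication, as in \cite{HPS}. Now $\gv$ is
the Lie algebra of $\Gamma$. It acts by differentiating the
automorphisms $a(x,h,h')\mapsto a(x,k^{-1}h,k^{-1}h')$, $k\in\Gamma$.

In both cases $V_\Gamma=\calZ\otimes\gv$ is a free $\calZ$-module, and
$V=V_M\oplus V_\Gamma$. A metric is a nondegenerate symmetric
$\calZ$-bilinear form on $V$. Following \cite{HS}, we consider product
metrics
\begin{equation}\label{prod}
g=g_M+g_\Gamma ,
\end{equation}
where $g_M$ is a metric on $M$ and $g_\Gamma$ is a constant metric on
$\gv$. The latter is real unless we say otherwise.

One point deserves attention. We use the groupoid convolution, as do
\cite{HOPS,HPS,HMPS}, whereas the example of \cite{HS} is computed
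inside $\CC[D_4]$ itself. The minimal central idempotents of
$\CC[\Gamma]$ are not central in $\calA$, so a metric may pair different
summands su$(n_i)$. For $D_4$, which has one summand, this makes no
difference. For our construction it is essential.

The connection $\nabla$ is given by the Koszul formula, the curvature by
$R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, and the Ricci tensor and
Ricci operator by
\[
\ric(u,v)=\mathrm{tr}\,(w\mapsto R(w,u)v)=g(\mathbf{R}(u),v).
\]
Let $\mathbf{G}=\mathbf{R}+2\Lambda\mathbf{I}$, $\Lambda\in\RR$. We call
$g$ a {\em full solution\/} if $\ker\mathbf{G}=V$.

Elements of $\gv$ annihilate $\calZ$ and commute with $V_M$, and their
scalar products are constant. Hence all mixed terms in the Koszul
formula vanish, and $\ric$ is the direct sum of the Ricci tensor
$\ric_M$ of $g_M$ and the Ricci tensor $\ric_\Gamma$ of the
left-invariant metric defined by $g_\Gamma$. Thus (\ref{prod}) is a full
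solution if and only if
\begin{equation}\label{split}
\ric_M=-2\Lambda g_M,\qquad \ric_\Gamma=-2\Lambda g_\Gamma .
\end{equation}

\section{Vertical Geometry of the Groupoid}
Let $Q(u,v)=-\mathrm{tr}(\ad u\,\ad v)$. For a metric $g$ on a
unimodular Lie algebra with a basis $(e_A)$ one has, summing over
repeated indices,
\begin{align}
\ric(u,v)={}&\tfrac12Q(u,v)-\tfrac12\,g^{AB}g([u,e_A],[v,e_B])
\nonumber\\
&+\tfrac14\,g^{AC}g^{BD}g([e_A,e_B],u)\,g([e_C,e_D],v).\label{besse}
\end{align}
For positive definite $g$ this is \cite[Corollary 7.38]{Besse}. Both
sides are rational functions of the components of $g$, so the formula
holds for every nondegenerate $g$, real or complex. It shows that the
Ricci tensor of an orthogonal sum of ideals is the sum of their Ricci
tensors, and that every nonzero multiple of $Q$ on a semisimple algebra
has $\ric=\frac14Q$. Therefore, if $\Lambda\neq0$, the second equation
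(\ref{split}) is solved by
\begin{equation}\label{killing}
g_\Gamma=-\frac{Q}{8\Lambda}.
\end{equation}
This solution has no limit as $\Lambda\to0$.

Let us recall the classical obstructions at $\Lambda=0$. Suppose that
$g_\Gamma$ is flat. Then $u\mapsto\nabla_u$ is a representation of $\gv$
(complexified if necessary), and the relation
$[u,v]=\nabla_uv-\nabla_vu$ says that the identity map is a 1-cocycle.
By Whitehead's lemma, every 1-cocycle of a semisimple Lie algebra in a
finite-dimensional module is a coboundary \cite{Jac}. So there is $e$
with $\nabla_ue=u$ for all $u$. But $\nabla_u$ is skew, whence
$g_\Gamma(u,e)=0$ for all $u$, and $e=0$, which is absurd. Now Ricci
flatness implies flatness in dimension three, and also for homogeneous
metrics of definite signature \cite{AK}. We arrive at the following.

\stat{Lemma 1} No metric on $\gv$ is flat. No metric on $\gv$ is Ricci
flat if it is definite, or if $\dim\gv=3$. In particular, for
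$\Gamma=D_4$ no choice of $g_\Gamma$, even a complex one, gives a full
solution over a Ricci flat space-time.\done

We must therefore look at indefinite metrics on larger algebras. Let
$\gk$ be a real semisimple Lie algebra of dimension $d$, with a basis
$X_1,\ldots,X_d$ such that $Q(X_i,X_j)=\epsilon_i\delta_{ij}$,
$\epsilon_i=\pm1$. The numbers $f_{ikl}=Q([X_i,X_k],X_l)$ are totally
antisymmetric. We put
$w_{ij}^{kl}=\epsilon_k\epsilon_lf_{ikl}f_{jkl}$ (from now on all sums
are written out). Then
\begin{equation}\label{weights}
w_{ij}^{kk}=0,\qquad
\sum_{k,l}w_{ij}^{kl}=\sum_k\epsilon_kQ([X_i,X_k],[X_j,X_k])
=\epsilon_i\delta_{ij},
\end{equation}
because the middle sum equals $-\mathrm{tr}(\ad X_i\,\ad X_j)$ by the
invariance of $Q$.

Let $X_{i\alpha}$ be the copy of $X_i$ in the $\alpha$-th summand of
$\gk^m=\gk\oplus\cdots\oplus\gk$. Any symmetric invertible $m\times m$
matrices $P_1,\ldots,P_d$ define a metric
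\begin{equation}\label{ansatz}
g(X_{i\alpha},X_{j\beta})=\epsilon_i\delta_{ij}(P_i)_{\alpha\beta}.
\end{equation}
Its inverse has the components
$\epsilon_i\delta_{ij}(P_i^{-1})_{\alpha\beta}$, and the brackets are
\[
[X_{i\alpha},X_{k\gamma}]
=\delta_{\alpha\gamma}\sum_l\epsilon_lf_{ikl}X_{l\alpha}.
\]
For $u=X_{i\alpha}$ and $v=X_{j\beta}$, the three terms of
(\ref{besse}) are therefore
\[
\tfrac12\epsilon_i\delta_{ij}\delta_{\alpha\beta},\qquad
-\tfrac12\sum_{k,l}w_{ij}^{kl}(P_k^{-1})_{\alpha\beta}(P_l)_{\alpha\beta},
\]
\[
\tfrac14\sum_{k,l}w_{ij}^{kl}\sum_{\gamma,\delta}(P_i)_{\alpha\gamma}
(P_k^{-1})_{\gamma\delta}(P_l^{-1})_{\gamma\delta}(P_j)_{\delta\beta}.
\]
Denoting the entrywise product of matrices by $\circ$, we can collect
them as follows.

\stat{Lemma 2} For the metric (\ref{ansatz}), the $m\times m$ matrices
$R_{ij}$ with the entries $\ric(X_{i\alpha},X_{j\beta})$ are
\begin{equation}\label{ricci}
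R_{ij}=\frac14\sum_{k\neq l}w_{ij}^{kl}
\Bigl(2I-2P_k^{-1}\circ P_l+P_i\,(P_k^{-1}\circ P_l^{-1})\,P_j\Bigr).
\end{equation}
\done

Only pairs of {\em distinct\/} indices $k,l$ occur here. The next
section exploits this fact.

\section{Ricci Flat Vertical Metrics}
Suppose that each index $\alpha\in\{1,\ldots,\ell\}$ has a colour
$c(\alpha)\in\{0,\ldots,s-1\}$. For an $\ell\times\ell$ matrix $S$, let
$S_0$ be obtained from $S$ by setting to zero all entries whose row and
column have different colours. A real symmetric invertible matrix $S$,
with the inverse $T$, will be called a {\em seed\/} of size $\ell$ with
$s$ colours if
\begin{equation}\label{seed}
S\,(T_0\circ T_0)\,S=2\,T_0\circ S_0-2I .
\end{equation}
No Lie algebra enters this definition.

We first turn a seed into a metric, using the cyclic shifts familiar
from the construction of orthogonal Latin squares. Take an integer
$p>(s-1)(d-1)$, and label the $m=\ell p$ copies of $\gk$ by pairs
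$(\alpha,y)$, $y\in\ZZ_p$. For $i=1,\ldots,d$ let $U_i$ be the matrix of
the permutation $(\alpha,y)\mapsto(\alpha,y+i\,c(\alpha))$, and put
\[
P_i=U_i(S\otimes I_p)U_i^{-1},\qquad\mbox{so that}\qquad
P_i^{-1}=U_i(T\otimes I_p)U_i^{-1}.
\]
The entries of these two matrices in the row $(\alpha,y)$ and the column
$(\beta,z)$ are $S_{\alpha\beta}$ and $T_{\alpha\beta}$ if
\[
y-z\equiv i\,(c(\alpha)-c(\beta))\pmod p,
\]
and zero otherwise. If this congruence holds for two different values
$k,l$ of $i$, then $p$ divides $(k-l)(c(\alpha)-c(\beta))$. This number
is smaller than $p$ in absolute value, so $c(\alpha)=c(\beta)$ and
$y=z$. Consequently, for all $k\neq l$,
\[
P_k^{-1}\circ P_l=(T_0\circ S_0)\otimes I_p=:B,\qquad
P_k^{-1}\circ P_l^{-1}=(T_0\circ T_0)\otimes I_p=:D .
\]
The bracket in (\ref{ricci}) no longer depends on $k$ and $l$, and
(\ref{weights}) gives
\[
R_{ij}=\tfrac14\epsilon_i\delta_{ij}\,(2I-2B+P_iDP_i).
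\]
The matrices $B$ and $D$ link only indices of equal colour, so they
commute with $U_i$. Hence, by (\ref{seed}),
\[
P_iDP_i=U_i\bigl(S(T_0\circ T_0)S\otimes I_p\bigr)U_i^{-1}=2B-2I,
\]
and all the $R_{ij}$ vanish. This establishes our first step.

\stat{Lemma 3} If a seed of size $\ell$ with $s$ colours exists, then
$\gk^{\ell p}$ has a real Ricci flat metric for every real semisimple
$\gk$ of dimension $d$ and every $p>(s-1)(d-1)$.\done

To build seeds we need to prescribe the diagonals of a matrix and of its
inverse independently. Fix $r\geq8$ and real numbers $\xi,\eta$, not
both zero. In the space of real functions on $\ZZ_r$, consider the
orthogonal projections onto the Fourier modes $\{0\}$, $\{\pm1\}$,
$\{\pm2\}$, and all the remaining ones. They are real symmetric
circulant matrices of ranks $(r_1,r_2,r_3,r_4)=(1,2,2,r-5)$, so their
diagonal entries equal $r_j/r$. Their combination with nonzero
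coefficients $x_j$ has the constant diagonal $\frac1r\sum r_jx_j$, and
its inverse has the constant diagonal $\frac1r\sum r_j/x_j$. We want
these numbers to be $\xi$ and $\eta$. If $\xi\eta\neq0$, this is
achieved by
\[
(x_1,x_2,x_3,x_4)=\Bigl(x,\,-2x,\,\frac y2,\,-\frac y{r-5}\Bigr),\qquad
x=-\frac{r\xi}3,\quad y=\frac{4-(r-5)^2}{r\eta}.
\]
If $\eta=0$, we take $x_1=-\xi/(r-2)$ and $x_2=x_3=x_4=-(r-1)x_1$. If
$\xi=0$, we invert the matrix constructed for the pair $(\eta,0)$. Thus
we have:

\stat{Lemma 4} For $r\geq8$ and $(\xi,\eta)\neq(0,0)$ there is a real
symmetric invertible $r\times r$ matrix with all diagonal entries $\xi$
whose inverse has all diagonal entries $\eta$.\done

By a {\em sign matrix\/} we shall mean a symmetric matrix with entries
$\pm1$ and with $1$ on the diagonal (the identity plus a Seidel matrix).
Suppose that $W_+$ and $W_-$ are sign matrices of sizes $N_+$ and $N_-$,
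and that
\begin{equation}\label{eigen}
W_\pm v_\pm=\lambda v_\pm,\qquad 0<\lambda<\tfrac12,
\end{equation}
for unit vectors $v_\pm$ with no zero component. Let $e_1,\ldots,e_r$ be
the standard basis of $\RR^r$, $r\geq8$. The space
$(\RR^{N_+}\oplus\RR^{N_-})\otimes\RR^r$ is the sum of $2r$ blocks
$\RR^{N_\pm}\otimes e_j$, and we give each block its own colour.
Complete $v_\pm$ to an orthonormal eigenbasis of $W_\pm$, and define a
symmetric invertible operator $\tilde S$ by two rules.

(i) On each plane with the basis $v_+\otimes e_j$, $v_-\otimes e_j$, it
has the matrix
\[
\begin{pmatrix}2&\theta\\ \theta&-2\end{pmatrix},\qquad
\theta=\sqrt{2/\lambda-4}.
\]
By (\ref{eigen}), $\theta$ is real. The square of this matrix is
$(2/\lambda)I$, so its inverse has the diagonal $(\lambda,-\lambda)$.

(ii) If $u$ is any other vector of the eigenbasis of $W_\pm$, with the
eigenvalue $\mu$, then on $u\otimes\RR^r$ it has the matrix of Lemma 4
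for
\[
(\xi,\eta)=\pm(1+\mu/\lambda,\;\mu)\neq(0,0).
\]

Let $\tilde T=\tilde S^{-1}$. Reading off the diagonal blocks in the
eigenbases, we see that those of $\tilde S$ are $\pm(I+W_\pm/\lambda)$
and those of $\tilde T$ are $\pm W_\pm$. Let $J_0$ be the block diagonal
matrix whose diagonal blocks are filled with ones. Since $W_\pm$ are
sign matrices,
\[
\tilde T_0\circ\tilde T_0=J_0,\qquad
\tilde T_0\circ\tilde S_0=I+J_0/\lambda .
\]
Let $\Delta$ be the invertible diagonal matrix carrying the components
of $v_\pm$ on each block $\RR^{N_\pm}\otimes e_j$. Then
$\Pi=\Delta J_0\Delta$ is the orthogonal projection onto the sum of the
planes in (i), and so $\tilde S\Pi\tilde S=(2/\lambda)\Pi$. Finally, we
put
\[
S=\Delta^{-1}\tilde S\Delta^{-1},\qquad T=S^{-1}=\Delta\tilde T\Delta .
\]
Then $T_0\circ S_0=I+J_0/\lambda$ and
$T_0\circ T_0=\Delta^2J_0\Delta^2=\Delta\Pi\Delta$. It follows that
\[
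S(T_0\circ T_0)S=\Delta^{-1}\tilde S\Pi\tilde S\Delta^{-1}
=\frac2\lambda J_0=2\,T_0\circ S_0-2I,
\]
which is (\ref{seed}). Let us record the outcome.

\stat{Lemma 5} Two sign matrices satisfying (\ref{eigen}), with
eigenvectors having no zero component, give for every $r\geq8$ a seed of
size $r(N_++N_-)$ with $2r$ colours.\done

Such sign matrices exist. Let $W$ be indexed by $\ZZ_{15}$, with
$W_{\alpha\beta}=-1$ if $\alpha-\beta=\pm4$ and $W_{\alpha\beta}=1$
otherwise. If the components of $v$ add up to zero, then
$(Wv)_\alpha=-2(v_{\alpha+4}+v_{\alpha-4})$. Hence $\cos(2\pi\alpha/15)$
and $\sin(2\pi\alpha/15)$ are eigenvectors, with the eigenvalue
\[
\lambda=-4\cos\frac{8\pi}{15}=4\sin\frac{\pi}{30},\qquad
0<\lambda<\frac{4\pi}{30}<\frac12 .
\]
The cosine has no zero component, and the sine vanishes only at
$\alpha=0$. Deleting the row and the column $0$ of $W$, we get a sign
matrix $W'$ of size 14. The remaining components of the sine form an
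eigenvector of $W'$ with the same eigenvalue and no zero component.

Lemma 5, applied to $(W',W')$ with $r=8$ and to $(W,W')$ with $r=9$,
yields a seed of size 224 with 16 colours and a seed of size 261 with 18
colours. By Lemma 3, after forming an orthogonal sum, $\gk^m$ has a
Ricci flat metric whenever
\[
m=224p+261p',\qquad p\geq15d,\quad p'\geq17d .
\]
The numbers 224 and 261 are coprime, so every integer not smaller than
$223\cdot260=57980$ is their combination with nonnegative integer
coefficients. Every $m\geq7797d+57980$ is therefore of the required
form. Since $d\geq3$, we have reached our basic result.

\stat{Theorem 1} Let $\gk$ be a nonzero real semisimple Lie algebra. For
every $m\geq30000\dim\gk$, the algebra $\gk^m$ has a real Ricci flat
metric. Equivalently, if $K$ is a Lie group with the Lie algebra $\gk$,
then $K^m$ has a left-invariant Ricci flat pseudo-Riemannian
metric.\done

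By Lemma 1, these metrics are indefinite and not flat. For compact
simply connected $K$ we obtain compact, simply connected, homogeneous
Ricci flat manifolds.

\section{Correspondence with General Relativity and Quantum Mechanics}
Let us call $\Gamma$ {\em admissible\/} if $\gv$ has a real Ricci flat
metric. By (\ref{split}), this is necessary for a full solution to exist
over Minkowski space-time. Conversely, let $\Gamma$ be admissible and
let $\ric_M=-2\Lambda g_M$. We satisfy (\ref{split}) by taking for
$g_\Gamma$ the Ricci flat metric if $\Lambda=0$, and the metric
(\ref{killing}) otherwise.

Theorem 1 supplies admissible groups. The dihedral group $D_N$ of order
$2N$ has $m=\lfloor(N-1)/2\rfloor$ irreducible representations of degree
2, the others being of degree 1, so $\gv=\mathrm{su}(2)^m$. If
$\Gamma=\Gamma_0\times C$ with $C$ abelian, then $\CC[\Gamma]$ is the
sum of $|C|$ copies of $\CC[\Gamma_0]$, so $\gv=\gk^{|C|}$ with
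$\dim\gk<|\Gamma_0|$. For a power of a Lie group the theorem applies
directly. This proves the main result of the paper.

\stat{Theorem 2} The following groups are admissible:

(a) $D_N$, for every $N>180000$;

(b) $\Gamma_0\times C$, for every non-abelian finite group $\Gamma_0$
and every finite abelian group $C$ with $|C|\geq30000|\Gamma_0|$;

(c) $K^m$, for every semisimple Lie group $K$ and every
$m\geq30000\dim K$.

\noindent
For an admissible group and any $\Lambda\in\RR$, a metric $g_M$ is the
horizontal part of a real full solution (\ref{prod}) if and only if it
satisfies the usual vacuum Einstein equation $\ric_M=-2\Lambda g_M$.
\done

One and the same $g_\Gamma$ serves all Ricci flat space-times. It can be
multiplied by any nonzero constant, so that, in contrast with
(\ref{killing}), the scale of the quantum sector is free.

We turn to quantum mechanics, taking $\Gamma$ finite. For $q\in E$ lying
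over $x\in M$, the representation $\pi_q$ of $\calA$ on
$L^2(G_q)\cong\CC^n$ is the evaluation $a\mapsto a(x)$. The dynamical
postulate of \cite{HS} is
\begin{equation}\label{dyn}
i\hbar\,\pi_q(v(a))=[\pi_q(a),F],\qquad v\in\ker\mathbf{G},
\end{equation}
with a given operator $F$. Let $H\in i\gv$; this amounts to choosing a
traceless Hermitian operator in every irreducible representation of
$\Gamma$. The vertical derivation $v_H=(i/\hbar)\,\ad H$ satisfies
$i\hbar\,v_H(a)=[a,H]$. For $v=Y-v_H$, where $Y$ is a real vector field
on $M$, equation (\ref{dyn}) along an integral curve $x(\tau)$ of $Y$
becomes
\begin{equation}\label{heis}
i\hbar\frac{d}{d\tau}a(x(\tau))=[a(x(\tau)),F+H].
\end{equation}
The derivations $Y-v_H$ generate the module $V$, and $\ker\mathbf{G}$ is
a submodule. We conclude:

\stat{Corollary} The condition $v\in\ker\mathbf{G}$ allows the
derivations $Y-v_H$, and with them the Heisenberg equations
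(\ref{heis}), for all $Y$ and all $H$ if and only if $g$ is a full
solution. For an admissible finite group this can be achieved over every
vacuum space-time.\done

The coupling of (\ref{dyn}) to the Einstein equation, which is dropped
in \cite{HS,HOPS}, can thus be retained. The indefinite form $g_\Gamma$
does not enter the scalar product of $L^2(G_q)$, which stays positive.

\section{Two Explicit Examples}
The constant in Theorem 1 is the price of covering all large $m$.
Particular solutions can be much smaller. Below, $\sigma_1$ and
$\sigma_3$ are the two real Pauli matrices ($\sigma_3$ being diagonal),
and $J_N$ is the $N\times N$ matrix filled with ones.

{\sl Example 1: a seed with two colours.} On $\RR^2\otimes\RR^3$ we take
the projections
\[
\Pi_1=\tfrac12J_2\otimes\tfrac13J_3,\qquad
\Pi_2=(I-\tfrac12J_2)\otimes\tfrac13J_3,
\]
\[
\Pi_3=\tfrac12J_2\otimes(I-\tfrac13J_3),\qquad
\Pi_4=(I-\tfrac12J_2)\otimes(I-\tfrac13J_3),
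\]
and on $\RR^{24}=(\RR^2\otimes\RR^3)\otimes\RR^2\otimes\RR^2$ the matrix
\[
S=\sum_{j=1,2}\Pi_j\otimes(\xi_j\sigma_3+\theta_j\sigma_1)\otimes I
+\sum_{j=3,4}\Pi_j\otimes\sigma_3\otimes(\xi_jI+\theta_j\sigma_1),
\]
where
\[
(\xi_j)=(6,\,-2,\,15,\,31),\qquad
(\theta_j^2)=\bigl(18,\,2,\,\tfrac{585}2,\,\tfrac{1829}2\bigr).
\]
The colour of a basis vector is the sum, modulo 2, of its labels in the
last two factors. In $S$ and in $T=S^{-1}$, the terms containing
$\sigma_1$ change the colour and the others preserve it. We have
$\xi_j^2+\theta_j^2=54,\,6$ for $j=1,2$, and
$\xi_j^2-\theta_j^2=-\frac{135}2,\,\frac{93}2$ for $j=3,4$. Therefore
$S_0=A\otimes\sigma_3\otimes I$ and $T_0=A'\otimes\sigma_3\otimes I$,
where
\begin{align*}
A&=6\Pi_1-2\Pi_2+15\Pi_3+31\Pi_4
=9I+\begin{pmatrix}7&-4\\-4&7\end{pmatrix}\otimes(2I-J_3),\\
A'&=\tfrac19(\Pi_1-3\Pi_2-2\Pi_3+6\Pi_4)
=\frac19\begin{pmatrix}1&-2\\-2&1\end{pmatrix}\otimes(2I-J_3).
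\end{align*}
Since $2I-J_3$ is a sign matrix,
\begin{align*}
A'\circ A'&=\frac1{81}\begin{pmatrix}1&4\\4&1\end{pmatrix}\otimes J_3
=\frac5{27}\Pi_1-\frac19\Pi_2,\\
2A'\circ A-2I&=\frac29\begin{pmatrix}7&8\\8&7\end{pmatrix}\otimes J_3
=10\,\Pi_1-\frac23\Pi_2 .
\end{align*}
The identity (\ref{seed}) now comes down to $54\cdot\frac5{27}=10$ and
$6\cdot\frac19=\frac23$. So $S$ is a seed, and its signature is clearly
$(12,12)$. Lemma 3 gives:

\stat{Proposition 1} For every real semisimple $\gk$ and every
$p\geq\dim\gk$, the algebra $\gk^{24p}$ has a Ricci flat metric of
neutral signature. In particular, the groups $D_{145}$, $D_{146}$,
SU(2)$^{72}$ and SL(2,$\CC)^{144}$ are admissible.\done

{\sl Example 2: two summands.} Let $\gk=\mathrm{su}(2)$ and $m=2$, and
allow complex metrics. Here $w_{ij}^{kl}=\frac12$ if $i=j$ and
$\{i,k,l\}=\{1,2,3\}$, and $w_{ij}^{kl}=0$ otherwise. Let
\[
t_1=1,\qquad t_2=\frac{\sqrt5-1}2,\qquad t_3=-\frac{\sqrt5+1}2,
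\]
so that $t_1+t_2+t_3=0$ and $t_1t_2t_3=-1$. We put
\[
P_i=t_i^2\sigma_3+\theta_i\sigma_1,\qquad\theta_i^2=t_i-t_i^4 .
\]
Then $P_i^2=t_iI$ and
$P_k\circ P_l=t_k^2t_l^2I+\theta_k\theta_l\sigma_1$. Formula
(\ref{ricci}) gives $R_{ij}=0$ for $i\neq j$, and
\[
4R_{ii}=\bigl(2-t_kt_l(t_k+t_l-t_i)\bigr)I
+\frac{\theta_k\theta_l}{t_kt_l}
\bigl(P_i\sigma_1P_i-(t_k+t_l)\sigma_1\bigr).
\]
The coefficient of $I$ is $2+2t_1t_2t_3=0$. For $i=2,3$ the second term
vanishes because $\theta_1=0$. For $i=1$ we have $P_1=\sigma_3$, and the
last bracket equals $-(t_1+t_2+t_3)\sigma_1=0$. The metric is Ricci
flat.

It extends bilinearly to $\mathrm{sl}(2,\CC)\oplus\mathrm{sl}(2,\CC)$,
which is the complexification of $\gv$ for $D_5$, for $D_6$ and for the
Lorentz group. Moreover, $\theta_2$ is real and $\theta_3$ is imaginary.
Hence the metric is real on the real form spanned by
\[
X_{11},\quad X_{21},\quad X_{31},\quad
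\sqrt{-1}\,X_{12},\quad X_{22},\quad\sqrt{-1}\,X_{32},
\]
which is $\mathrm{su}(2)\oplus\mathrm{sl}(2,\RR)$. Recalling Lemma 1 and
the fact that no semisimple Lie algebra has dimension 4 or 5, we obtain:

\stat{Proposition 2} If $\Gamma$ is $D_5$, $D_6$ or the Lorentz group,
every Ricci flat space-time lifts to a full solution with a
complex-valued vertical metric. The group SU(2)$\times$SL(2,$\RR$) is
admissible, and it has the least dimension possible for an admissible
Lie group.\done

\section{Cosmological Constants and Their Spectrum}
In \cite{HS} the cosmological constants of the quantum sector are the
numbers $\Lambda$ for which $\mathbf{R}+2\Lambda\mathbf{I}$ has a
nonzero kernel in $V_\Gamma$. Let us see how far the scheme restricts
them.

Let $\Lambda_1,\ldots,\Lambda_\nu$ be distinct real numbers, and let
$\gv=\gk^m$ with $m\geq30000\dim\gk+\nu$. If none of these numbers is
zero, we divide the $m$ summands into $\nu$ nonempty families and use
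the metric (\ref{killing}), with $\Lambda=\Lambda_j$, on the $j$-th
family. If one of them is zero, we spend one summand on each of the
others in the same way, and put the metric of Theorem 1 on the remaining
$m-\nu+1$ summands. Forming the orthogonal sum, we get our last
statement.

\stat{Theorem 3} Let $\gv=\gk^m$ with $m\geq30000\dim\gk+\nu$,
$\nu\geq1$. Every set of $\nu$ real numbers is the set of all
cosmological constants of the quantum sector for some real vertical
metric.\done

For such groups the values of these constants, and even the presence of
a nonzero one, reflect the choice of $g_\Gamma$. They are not a
consequence of noncommutativity.

\section{Concluding Remarks}
We have shown that the two limiting cases of the groupoid scheme can
coexist in one exact solution. For admissible groups, every vacuum
space-time lifts to a solution of the generalized Einstein equation on
the whole module $V$, and this equation then excludes no vertical
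Hamiltonian. The failure in the $D_4$ model comes from the smallness of
that group: it disappears for $D_5$ with a complex metric and for
$D_{145}$ with a real one.

The scope of the result should be kept in mind. We have worked with
trivial bundles and constant vertical metrics, and the operator $F$ is
as undetermined as it was in \cite{HS}. At $\Lambda=0$ a real vertical
metric is necessarily indefinite. If it is promoted to a dynamical
field, as in \cite{HMPS}, the stability of our solutions will require a
separate study.

Three questions remain open. We do not know the least $m$ for which
$\mathrm{su}(2)^m$ has a real Ricci flat metric; it lies between 2 and
72. We do not know whether the Lorentz group itself is admissible. Nor
do we know whether any su$(n)$ has a real Ricci flat metric, which is
what one would need in order to use all inner derivations of $\calA$
instead of those coming from $\CC[\Gamma]$. Our construction relies on
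many commuting summands and does not reach this case.

\end{document}
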